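\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\re}{\rho_\eps}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\allowdisplaybreaks
\begin{document}
\title{Global weak solutions to the Keller-Segel system with logarithmic sensitivity:
Beyond the exponent $\frac{n}{n-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

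\begin{abstract}
\noindent
We study the no-flux initial-boundary value problem for
\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\chi\na\cdot(\frac uv\na v),\\[1mm]
 v_t=\Delta v-v+u,
 \end{array}\right.
\]
in a smoothly bounded domain $\Omega\subset\R^n$, $n\ge4$. Mass-conserving global solutions were
constructed by Lankeit and Winkler for $\chi<\frac n{n-2}$, in a generalized sense which does not
require the cross-diffusive flux to be integrable. We prove that if
\[
 0<\chi<\left\{\begin{array}{ll}
 2.01 & \mbox{if } n=4,\\[1mm]
 \frac{n+2}{n-1} \qquad& \mbox{if } n\ge5,
 \end{array}\right.
\]
then the same class of large, nonradial data gives rise to global solutions which conserve mass,
have locally finite entropy dissipation, and satisfy both equations in the standard weak sense.
The proof rests on an energy functional which contains a signal-weighted $H^{-1}$ norm.\\[5pt]
{\bf Math Subject Classification (2020): 35K55, 35D30, 35B45, 92C17}
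\end{abstract}

\section{Introduction}
This paper is concerned with the Keller-Segel system with logarithmic sensitivity,
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\chi\na\cdot\big(\frac uv\na v\big), & x\in\Omega,\ t>0,\\[1mm]
 v_t=\Delta v-v+u, & x\in\Omega,\ t>0,\\[1mm]
 \frac{\partial u}{\partial\nu}=\frac{\partial v}{\partial\nu}=0, & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Omega,
 \end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^n$ with smooth boundary. Cells of density $u$ produce a signal
$v$ and respond, with strength $\chi>0$, to relative changes in its concentration. The response thus
weakens where the signal is large, and one would like to know for which $\chi$ this keeps the
population from collapsing into a singular measure.

Global bounded classical solutions exist if $\chi<\sqrt{2/n}$ (\cite{win_MMAS}, \cite{fujie}). This
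condition has been slightly relaxed in \cite{lankeit} and \cite{le}, and in convex domains
$\chi<\frac4n$ is sufficient as well (\cite{AKL}). Global weak solutions are known to exist if
\begin{equation}\label{cond_weak}
 \chi<\sqrt{\frac{n+2}{3n-4}}
\end{equation}
(\cite{win_MMAS}), and radial solutions of a more general type if $\chi<\sqrt{n/(n-2)}$
(\cite{stiwi}). The work closest to ours is that of Lankeit and Winkler \cite{LW}. They replaced the
first equation by an integral inequality for a product $u^pv^q$, and obtained mass-conserving global
solutions in the resulting generalized sense whenever
\begin{equation}\label{cond_LW}
 \chi<\left\{\begin{array}{ll}
 \infty & \mbox{if } n=2,\\[1mm]
 \sqrt8 & \mbox{if } n=3,\\[1mm]
 \frac n{n-2}\qquad & \mbox{if } n\ge4.
 \end{array}\right.
\end{equation}
Fuest \cite{fuest} later shortened their proof and somewhat strengthened the solution concept, and
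Black \cite{black} treated the parabolic-elliptic analogue for $\chi<\frac n{n-2}$. For arbitrary
$\chi$, Zhigun \cite{zhigun} constructed generalized supersolutions. There, however, the second
equation contains an additional unknown measure, so that collapse of mass is not excluded. We are not
aware of a published result which excludes it in (\ref{0}), for general data, outside the range
(\ref{cond_LW}).

There is a reason for the appearance of $\frac n{n-2}$. A point mass generates a signal
$v\sim|x|^{2-n}$, and the corresponding equilibrium density $v^\chi$ is locally integrable precisely
if $\chi<\frac n{n-2}$. For larger $\chi$ one thus expects a point mass, once formed, to persist. The
same number governs the behaviour of solutions when a small parameter multiplies $u_t$
(\cite{fujie_senba}, \cite{win_unlimited}).

\medskip\noindent
{\bf Main results.}\quad
We show that in every dimension $n\ge4$, global solvability without loss of mass nevertheless extends
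past $\frac n{n-2}$, and that no generalized solution concept is needed for this. As in \cite{LW}, we
assume that
\begin{equation}\label{init}
 u_0\in C^0(\bom),\quad u_0\ge0,\quad u_0\not\equiv0,\qquad
 v_0\in W^{1,\infty}(\Omega),\quad v_0>0\mbox{ in }\bom .
\end{equation}

\begin{theo}\label{main}
Let $n\ge4$, let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, and suppose that
\begin{equation}\label{cond}
 0<\chi<\chi_n:=\left\{\begin{array}{ll}
 2.01 & \mbox{if } n=4,\\[1mm]
 \frac{n+2}{n-1}\qquad & \mbox{if } n\ge5.
 \end{array}\right.
\end{equation}
Then whenever (\ref{init}) holds, (\ref{0}) has a global weak solution $(u,v)$ in the sense of
Definition \ref{def_weak}. It satisfies
\begin{equation}\label{mass}
 \io u(\cdot,t)=\io u_0\qquad\mbox{for a.e.~}t>0
\end{equation}
and, for all $T>0$,
\begin{equation}\label{reg}
 \operatorname*{ess\,sup}_{t\in(0,T)}\io u\ln u
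 +\int_0^T\!\!\io\Big\{\frac{|\na u|^2}u+u\frac{|\na v|^2}{v^2}+\frac{u^2}v+u^{\frac{n+2}n}\Big\}<\infty .
\end{equation}
Moreover, $(u,v)$ is a global generalized solution in the sense of \cite{LW}.
\end{theo}

Since $\frac{n+2}{n-1}-\frac n{n-2}=\frac{n-4}{(n-1)(n-2)}$, we have $\chi_n>\frac n{n-2}$ for all
$n\ge4$. For large $n$ the admissible excess of $\chi$ over $1$ grows from about $\frac2n$ to about
$\frac3n$. As regards weak solutions, (\ref{cond}) should be compared with (\ref{cond_weak}), whose
right-hand side is smaller than $1$ for $n\ge4$.

We do not claim that (\ref{cond}) is optimal. A natural goal would be the Sobolev exponent
$\frac{n+2}{n-2}$, below which the equation $-\Delta v=v^\chi$ for stationary concentration profiles
has no positive entire solution (\cite{GS}). Our argument does not reach it, and covers asymptotically
one half of the interval $(\frac n{n-2},\frac{n+2}{n-2})$. Nor does it enlarge the range
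(\ref{cond_LW}) when $n=3$.

\medskip\noindent
{\bf Plan of the paper.}\quad
Our main tool is the functional
\begin{equation}\label{F}
 \cF=\io v^{r}|\na\psi|^2+\gamma\io\frac{|\na v|^2}{v^{r}},
 \qquad\mbox{where}\qquad -\na\cdot(v^r\na\psi)=u-\frac1{|\Omega|}\io u_0+\theta\Delta v,
\end{equation}
with suitable $r,\theta\in(0,1)$ and $\gamma>0$. Unweighted $H^{-1}$ norms of $u$ are familiar from
models with signal-dependent motility (\cite{taowin}, \cite{DLTW}), and weighted gradient integrals of
$v$ have been used for (\ref{0}) in \cite{lankeit} and \cite{le}. What matters here is the weight $v^r$
in the elliptic problem, together with the summand $\theta\Delta v$ in its right-hand side.

After fixing the solution concepts in Section \ref{s2} and a regularization in Section \ref{s3}, we
compute $\cF'$ in Section \ref{s4}. In Section \ref{s5} we show that the leading part of $-\cF'$ becomes
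pointwise coercive when suitable divergences are added. This step follows the method of Bochner-type
integral identities developed for semilinear equations in \cite{GS} and \cite{BV}, and the reduction of
entropy inequalities to polynomial ones in \cite{JM}. It leads to a few explicit matrices, which are
examined in the Appendix. The resulting a priori estimates are collected in Section \ref{s6} and used
in Section \ref{s7} to construct the solution.

\section{Two concepts of solvability}\label{s2}
Our notion of weak solution is the usual one.

\begin{defi}\label{def_weak}
Let $u,v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ be such that $u\ge0$ and $v>0$ a.e., and that
$\frac uv\na v\in L^1_{loc}(\bom\times[0,\infty))$. We call $(u,v)$ a {\em global weak solution} of
(\ref{0}) if
\begin{align}
 -\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
 &=-\int_0^\infty\!\!\io\Big(\na u-\chi\frac uv\na v\Big)\cdot\na\varphi,\label{wu}\\
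 -\int_0^\infty\!\!\io v\varphi_t-\io v_0\varphi(\cdot,0)
 &=-\int_0^\infty\!\!\io\na v\cdot\na\varphi+\int_0^\infty\!\!\io(u-v)\varphi\label{wv}
\end{align}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$.
\end{defi}

For comparison we recall the concept of \cite[Section 2]{LW}. Inequality (\ref{super}) below is the one
stated there, after the square has been expanded and the term containing $\Delta\varphi$ has been
integrated by parts.

\begin{defi}\label{def_gen}
Let $u\in L^1_{loc}(\bom\times[0,\infty))$ and $v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ be positive
a.e.~and satisfy (\ref{wv}) as well as $\io u(\cdot,t)\le\io u_0$ for a.e.~$t>0$. Then $(u,v)$ is a
{\em global generalized solution} of (\ref{0}) if for some $p,q\in(0,1)$ the functions $u^{p/2}$ and
$v^{q/2}$ have weak spatial gradients, and if
\[
 Z:=u^pv^q,\qquad \alpha:=\tfrac2pu^{-\frac p2}\na u^{\frac p2},\qquad
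 \beta:=\tfrac2qv^{-\frac q2}\na v^{\frac q2}
\]
have the following properties. The function $Z\,(1+\frac uv+|\alpha|^2+|\beta|^2)$ belongs to
$L^1_{loc}(\bom\times[0,\infty))$, the trace of $\sqrt Z$ is positive a.e.~on $\pO\times(0,\infty)$, and
\begin{align}
 &-\int_0^\infty\!\!\io Z\varphi_t-\io u_0^pv_0^q\varphi(\cdot,0)\nonumber\\
 &\qquad\ge\int_0^\infty\!\!\io Z\Big\{p(1-p)|\alpha|^2-p\big((1-p)\chi+2q\big)\alpha\cdot\beta
   +q(p\chi+1-q)|\beta|^2\Big\}\varphi\nonumber\\
 &\qquad\quad-\int_0^\infty\!\!\io Z\big(p\alpha+(q-p\chi)\beta\big)\cdot\na\varphi
   +q\int_0^\infty\!\!\io Z\Big(\frac uv-1\Big)\varphi\label{super}
\end{align}
for all nonnegative $\varphi\in C_0^\infty(\bom\times[0,\infty))$ with
$\frac{\partial\varphi}{\partial\nu}=0$ on $\pO\times(0,\infty)$.
\end{defi}

From now on the hypotheses of Theorem \ref{main} are in force.

\section{Approximate problems and their basic properties}\label{s3}
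We cut off the taxis and the signal production by one common factor, which varies very slowly with
$|\na\ln v|$. Fix $\zeta\in C^\infty(\R;[0,1])$ with $\zeta\equiv1$ on $(-\infty,1]$ and $\zeta\equiv0$
on $[2,\infty)$. For $\eps\in(0,1)$ we write
\begin{equation}\label{rho}
 \re:=\zeta\Big(\eps\ln\big(1+|\na\ln\ve|^2\big)\Big)
\end{equation}
and consider
\begin{equation}\label{0eps}
 \left\{\begin{array}{ll}
 u_{\eps t}=\Delta\ue-\chi\na\cdot\big(\re\frac{\ue}{\ve}\na\ve\big), & x\in\Omega,\ t>0,\\[1mm]
 v_{\eps t}=\Delta\ve-\ve+\re\ue, & x\in\Omega,\ t>0,\\[1mm]
 \frac{\partial\ue}{\partial\nu}=\frac{\partial\ve}{\partial\nu}=0, & x\in\pO,\ t>0,\\[1mm]
 \ue(x,0)=u_0(x),\quad\ve(x,0)=v_0(x),\qquad & x\in\Omega.
 \end{array}\right.
\end{equation}

\begin{lem}\label{lem_ex}
There are $\tau>0$ and $\eps_0\in(0,1)$ such that for each $\eps\in(0,\eps_0)$, problem (\ref{0eps}) has
a global classical solution with
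$\ue,\ve\in C^0(\bom\times[0,\infty))\cap C^\infty(\bom\times(0,\infty))$ and
\begin{equation}\label{vlow}
 \ue>0\quad\mbox{and}\quad\ve\ge e^{-t}\min_{\bom}v_0\qquad\mbox{in }\bom\times(0,\infty).
\end{equation}
In $\bom\times(0,\tau]$ this solution does not depend on $\eps$, and $\na\ve$ is bounded there.
\end{lem}
\begin{proof}
By the standard local theory (\cite{win_MMAS}, \cite{lankeit}), (\ref{0}) has a classical solution
$(U,V)$ on some interval $[0,2\tau]$, with $V>0$, and with $U>0$ for $t>0$. As $U$ is bounded and
$v_0\in W^{1,\infty}(\Omega)$, the gradient estimates for the Neumann heat semigroup show that $\na V$
is bounded. Hence for all small $\eps$ the factor (\ref{rho}) formed with $V$ equals $1$, and $(U,V)$
solves (\ref{0eps}) on $[0,2\tau]$.

The flux and the source in (\ref{0eps}) are smooth functions of $(\ue,\ve,\na\ve)$ as long as $\ve>0$.
The usual contraction argument in $C^0(\bom)\times C^1(\bom)$, started at time $\tau$, therefore
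continues this solution for as long as $\ue$, $\ve$, $\na\ve$ and $\frac1{\ve}$ stay bounded. Parabolic
regularity theory (\cite{LSU}) makes it smooth for $t>0$, and the maximum principle gives (\ref{vlow}).
Since $|\re\na\ln\ve|\le e^{1/\eps}$, the first equation is a linear one with bounded drift, so that
$\ue$ is bounded on bounded time intervals. By the second equation the same is then true of $\ve$ and
$\na\ve$, and the solution is global.
\end{proof}

\begin{lem}\label{lem_basic}
For all $\eps\in(0,\eps_0)$ and $t>0$,
\begin{equation}\label{masseps}
 \io\ue(\cdot,t)=\io u_0\qquad\mbox{and}\qquad\io\ve(\cdot,t)\le\max\Big\{\io u_0,\io v_0\Big\}.
\end{equation}
Moreover, for each $T>0$ there is $C(T)>0$ such that
\begin{equation}\label{lnv}
 \int_0^T\!\!\io|\na\ln\ve|^2\le C(T)\qquad\mbox{for all }\eps\in(0,\eps_0).
\end{equation}
\end{lem}
\begin{proof}
Integrating the two equations gives (\ref{masseps}). Estimate (\ref{lnv}) follows from
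$\frac d{dt}\io\ln\ve\ge\io|\na\ln\ve|^2-|\Omega|$ and $\ln\ve\le\ve$.
\end{proof}

\section{A weighted $H^{-1}$ functional and its evolution}\label{s4}
In this section we omit the index $\eps$ and fix
\[
 s\in(0,1),\qquad r:=1-s,\qquad\theta\in(0,1),\qquad\gamma>0 .
\]
Let $\bar u:=\frac1{|\Omega|}\io u_0$. By (\ref{masseps}), the function $f:=u-\bar u+\theta\Delta v$ has
zero spatial mean for each $t>0$. Therefore
\begin{equation}\label{psi}
 -\na\cdot(v^r\na\psi)=f\ \mbox{ in }\Omega,\qquad\frac{\partial\psi}{\partial\nu}=0\ \mbox{ on }\pO,
 \qquad\io\psi=0
\end{equation}
determines a function $\psi\in C^\infty(\bom\times(0,\infty))$. We introduce the vectors and symmetric
matrices
\begin{equation}\label{fields}
 \beta:=\na\ln v,\qquad\eta:=v^{-s}\na\psi,\qquad H:=D^2\ln v,\qquad M:=v^{-s}D^2\psi,
\end{equation}
and the scalars
\begin{equation}\label{scalars}
 \begin{gathered}
 g:=|\beta|^2,\qquad m:=\beta\cdot\eta,\qquad h:=\tr H+g,\qquad d:=-\tr M-rm,\\
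 \Gamma:=|H|^2+|M|^2+g^2+g|\eta|^2 .
 \end{gathered}
\end{equation}
Here $|\cdot|$ is the Frobenius norm, and we write $H:M$ for the associated inner product. Each of $g$,
$|m|$, $|h|$ and $|d|$ is bounded by a multiple of $\sqrt\Gamma$. In view of (\ref{psi}),
\begin{equation}\label{hd}
 h=\frac{\Delta v}v,\qquad d=\frac fv,\qquad\frac uv=d-\theta h+\frac{\bar u}v,
\end{equation}
and the functional from (\ref{F}) takes the form
\[
 \cF(t)=\io v^{1+s}\big(|\eta|^2+\gamma g\big).
\]

\begin{lem}\label{lem_id}
For all $t>0$,
\begin{align}
 \cF'(t)&=\io v^{1+s}\Big\{-2d(d+rm)-rh|\eta|^2-\gamma h(2h-rg)\Big\}\nonumber\\
 &\quad+\io v^{1+s}\,\rho\,\frac uv\,\Big\{2(\chi-r\theta)m-r|\eta|^2-2\theta d-\gamma(2h-rg)\Big\}\nonumber\\
 &\quad+\io v^{1+s}\Big\{2\theta(d+rm)+r|\eta|^2+\gamma(2h-rg)\Big\}.\label{id}
\end{align}
\end{lem}
\begin{proof}
Differentiating (\ref{psi}) in time and testing by $\psi$ gives
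$\io f_t\psi=\io(v^r)_t|\na\psi|^2+\io v^r\na\psi_t\cdot\na\psi$. Since
$\frac{v_t}v=h+\rho\frac uv-1$, it follows that
\[
 \frac d{dt}\io v^r|\na\psi|^2=2\io f_t\psi-\io(v^r)_t|\na\psi|^2
 =2\io f_t\psi-r\io v^{1+s}\Big(h+\rho\frac uv-1\Big)|\eta|^2 .
\]
Now $f_t=\Delta(u-\bar u+\theta v_t)-\chi\na\cdot(\rho u\beta)$, where
$u-\bar u+\theta v_t=v(d+\theta\rho\frac uv-\theta)$. Moreover $\Delta\psi=-v^s(d+rm)$. As $u$, $v$,
$v_t$ and $\psi$ have vanishing normal derivative, we may integrate by parts to find
\[
 \io f_t\psi=-\io v^{1+s}(d+rm)\Big(d+\theta\rho\frac uv-\theta\Big)+\chi\io v^{1+s}\rho\,\frac uv\,m .
\]
Finally,
\[
 \frac d{dt}\io\frac{|\na v|^2}{v^r}=\io v_t\Big(-\frac{2\Delta v}{v^r}+r\frac{|\na v|^2}{v^{r+1}}\Big)
 =-\io v^{1+s}\Big(h+\rho\frac uv-1\Big)(2h-rg).
\]
These three identities combine to (\ref{id}).
\end{proof}

To bring out the dissipation contained in (\ref{id}), we shall add multiples of
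\begin{equation}\label{L}
 \begin{aligned}
 L_1&:=|H|^2-(h+sg)\big(h-\tfrac r2g\big),\qquad &
 L_2&:=H\beta\cdot\beta+\tfrac12g(h+sg),\\
 L_3&:=H\beta\cdot\eta-\tfrac12g(d-sm), &
 L_4&:=H:M+\big(h-\tfrac12g\big)(d-sm),\\
 L_5&:=M\beta\cdot\beta+hm+\tfrac12g(d-sm).
 \end{aligned}
\end{equation}
The next lemma shows that all of these lie in the range of the weighted divergence
$\Div X:=v^{-1-s}\na\cdot(v^{1+s}X)$.

\begin{lem}\label{lem_div}
The vector fields
\begin{gather*}
 X_1:=H\beta-(\tr H)\beta,\quad X_2:=g\beta,\quad X_3:=g\eta,\quad X_4:=M\beta-(\tr M)\beta,\quad
 X_5:=m\beta,\\
 X_6:=M\eta-(\tr M)\eta,\quad X_7:=|\eta|^2\beta
\end{gather*}
satisfy
\begin{equation}\label{div1}
 \begin{gathered}
 \Div X_1=L_1+(1+s)L_2,\qquad\Div X_2=2L_2,\qquad\Div X_3=2L_3,\\
 \Div X_4=L_4+L_5,\qquad\Div X_5=L_3+L_5
 \end{gathered}
\end{equation}
and
\begin{equation}\label{div2}
 \Div X_6=|M|^2+rM\beta\cdot\eta-d(d+rm),\qquad\Div X_7=2M\beta\cdot\eta+(h-sg)|\eta|^2 .
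\end{equation}
Furthermore, there is $C=C(\Omega)>0$ such that
\begin{equation}\label{Xbound}
 |X_i|\le C|\beta|\sqrt\Gamma\ \mbox{ in }\Omega\ \mbox{ for }i\le5,\qquad
 |X_i\cdot\nu|\le C(g+|\eta|^2)\ \mbox{ on }\pO\ \mbox{ for }i\le7 .
\end{equation}
\end{lem}
\begin{proof}
The formulas for $X_2$, $X_3$, $X_5$ and $X_7$ follow from the product rule, because
\begin{equation}\label{grad}
 \begin{gathered}
 \Div\beta=h+sg,\qquad\Div\eta=-(d-sm),\\
 \na g=2H\beta,\qquad\na m=H\eta+M\beta-sm\beta,\qquad\na|\eta|^2=2M\eta-2s|\eta|^2\beta .
 \end{gathered}
\end{equation}
For the remaining fields we use that $\na\cdot(D^2z\,Y-\Delta z\,Y)=D^2z:\na Y-\Delta z\,\na\cdot Y$ for
smooth functions $z$ and vector fields $Y$. Since $v^{1+s}X_4=v(D^2\psi\,\beta-\Delta\psi\,\beta)$ and
$v^{1+s}X_6=v^r(D^2\psi\,\na\psi-\Delta\psi\,\na\psi)$, this gives
\begin{align*}
 \Div X_1&=|H|^2-(\tr H)^2+(1+s)(H\beta\cdot\beta-g\tr H),\\
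 \Div X_4&=H:M+M\beta\cdot\beta-(\tr H+g)\tr M,\\
 \Div X_6&=|M|^2+rM\beta\cdot\eta-(\tr M+rm)\tr M ,
\end{align*}
and it remains to insert $\tr H=h-g$ and $\tr M=-(d+rm)$.

The first estimate in (\ref{Xbound}) is clear. On $\pO$ both $\beta$ and $\eta$ are tangential, so that
only $H\beta\cdot\nu$, $M\beta\cdot\nu$ and $M\eta\cdot\nu$ need to be considered. If
$\na z\cdot\nu=0$ on $\pO$, then differentiation along a tangent vector $Y$ yields
$|D^2z\,Y\cdot\nu|=|\na z\cdot\partial_Y\nu|\le C|Y||\na z|$. We apply this to $z=\ln v$ and $z=\psi$.
\end{proof}

\section{A pointwise inequality and the condition on $\chi$}\label{s5}
This section is purely algebraic. We regard $\beta,\eta$ as arbitrary vectors in $\R^n$ and $H,M$ as
arbitrary symmetric $n\times n$ matrices, and keep the abbreviations (\ref{scalars}) and (\ref{L}).
With further parameters $w\in(0,2)$, $\mu\in\R$ and $\kappa>0$ we let
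\begin{align*}
 \cD_0&:=(2-w)|M|^2-wrM\beta\cdot\eta+wd(d+rm)+rs\,g|\eta|^2+\gamma h(2h-rg),\\
 B&:=2\mu m+\kappa g-2\theta d-\gamma(2h-rg),\\
 \cD_1&:=\cD_0-(d-\theta h)B .
\end{align*}
We shall see that $\cD_0$ and $\cD_1$ describe the dissipation of $\cF$ where $\rho=0$ and where
$\rho=1$, respectively.

\begin{lem}\label{lem_point}
Let $1\le\chi<\chi_n$. Then $s,\theta,\gamma,w,\mu,\kappa$, real numbers $\pi_1,\dots,\pi_5$ and
$\delta>0$ can be chosen such that
\begin{equation}\label{young}
 (\chi-r\theta-\mu)^2\le r\kappa,
\end{equation}
and such that for all $\beta,\eta,H$ and $M$,
\begin{align}
 \cD_0+2\gamma(L_1+2sL_2)&\ge\delta\Gamma,\label{p0}\\
 \cD_1+\sum_{i=1}^5\pi_iL_i&\ge\delta\Gamma .\label{p1}
\end{align}
\end{lem}
\begin{proof}
{\em Step 1: Choice of parameters.} Let $\sigma:=\frac1{n-1}$, so that $\frac{n+2}{n-1}=1+3\sigma$. We
use the following table, in which all decimals are exact.
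\begin{equation}\label{table}
 \begin{array}{c|cc|c}
 & \sigma=\frac13 & \sigma=\frac1{15} & 0\le\sigma\le\frac1{16}\\[1mm]\hline
 s & 0.25 & 0.25 & 0.5\\
 \theta & 0.5 & 0.5 & 0.25\\
 w & 0.74 & 0.74 & 1.3\\
 \pi_1 & 0.42 & 0.42 & 0.30625\\
 \pi_4 & -0.12 & -0.12 & 0.4\\\hline
 \gamma & 0.41 & 0.55 & 0.4375-2.65\,\sigma\\
 \mu & 0.99 & 0.41 & 0.5+3\sigma\\
 \kappa & 0.555 & 0.23 & 0.28125\\
 \pi_2 & -0.03 & 0.08 & 0.159375-2.2125\,\sigma\\
 \pi_3 & -0.62 & -0.37 & -0.4125+1.125\,\sigma\\
 \pi_5 & -0.72 & -0.27 & -0.0375-2.175\,\sigma
 \end{array}
\end{equation}
The last column applies when $n\ge17$. For $\sigma\in[\frac1{15},\frac13]$, and hence for
$4\le n\le16$, each parameter is the affine function of $\sigma$ that interpolates the first two
columns. In all cases $\gamma>0$.

Let $\chi_\pm:=r\theta+\mu\pm\sqrt{r\kappa}$. In the last column, $\chi_+=1+3\sigma$ and
$\chi_-=\frac14+3\sigma<1$. In the first two columns we have $\chi_\pm=1.365\pm\sqrt{0.41625}$ and
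$\chi_\pm=0.785\pm\sqrt{0.1725}$, where the square roots exceed $0.645$ and $0.415$. Thus $\chi_+>2.01$
at $\sigma=\frac13$ and $\chi_+>1.2$ at $\sigma=\frac1{15}$, while $\chi_-<1$ at both points. On
$[\frac1{15},\frac13]$ the function $\chi_+$ is concave and $\chi_-$ is convex. Consequently
$\chi_-<1\le\chi<\chi_n\le\chi_+$ for all $n\ge4$, which means that (\ref{young}) holds with strict
inequality.

\smallskip
{\em Step 2: Proof of (\ref{p0}).} From (\ref{L}) we obtain
\[
 \gamma h(2h-rg)+2\gamma(L_1+2sL_2)=2\gamma|H+s\beta\otimes\beta|^2+\gamma rs\,g^2,
\]
which dominates a positive multiple of $|H|^2+g^2$. With $z:=|\beta||\eta|$ we have
$d(d+rm)\ge-\frac{r^2}4z^2$, so the remaining terms of $\cD_0$ add up to at least
\[
 (2-w)|M|^2-wr|M|z+\Big(rs-\frac{wr^2}4\Big)z^2 .
\]
This form is positive definite if $wr<2s(2-w)$. For our parameters that condition reads $0.555<0.63$ or
$0.65<0.7$.

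\smallskip
{\em Step 3: Proof of (\ref{p1}).} By rotational invariance we may assume that
$\beta=(|\beta|,0,\dots,0)$. Let $a:=H_{11}$ and $b:=M_{11}$, and let $H'$ and $M'$ arise from $H$ and
$M$ by deleting the first row and column. Then $\tr H'=h-g-a$ and $\tr M'=-d-rm-b$. For two numbers, or
two matrices of equal size, we write
\[
 \cA(Y_1,Y_2):=\pi_1|Y_1|^2+\pi_4\,Y_1:Y_2+(2-w)|Y_2|^2 .
\]
This is positive definite because $\pi_1>0$ and $\pi_4^2<4\pi_1(2-w)$. We define quadratic forms on
$\R^3$ and $\R^6$ by
\begin{equation}\label{P}
 P(y_1,y_2,y_3):=2\cA(y_1,y_2)+(\pi_3y_1-wry_2)y_3+rs\,y_3^2
\end{equation}
and
\begin{align}
 Q(a,b,h,d,m,g)&:=\cA(a,b)+\sigma\cA(h-g-a,\,-d-rm-b)\nonumber\\
 &\quad+(\pi_2a+\pi_5b)g+(\pi_3a-wrb)m+rs\,m^2+wd(d+rm)\nonumber\\
 &\quad+\gamma h(2h-rg)-(d-\theta h)B+(h+sg)\Big(\frac{\pi_2+r\pi_1}2\,g-\pi_1h\Big)\nonumber\\
 &\quad+(d-sm)\Big(\pi_4h+\frac{\pi_5-\pi_3-\pi_4}2\,g\Big)+\pi_5hm .\label{Q}
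\end{align}
With $z_j:=|\beta|\eta_j$ we have
\[
 H\beta\cdot\beta=ag,\qquad H\beta\cdot\eta=am+\sum_{j=2}^nH_{1j}z_j,\qquad
 g|\eta|^2=m^2+\sum_{j=2}^nz_j^2,
\]
and analogous formulas hold for $M$. Sorting terms therefore shows that
\begin{equation}\label{split}
 \cD_1+\sum_{i=1}^5\pi_iL_i=Q(a,b,h,d,m,g)+\sum_{j=2}^nP(H_{1j},M_{1j},z_j)
 +\Big\{\cA(H',M')-\sigma\cA(\tr H',\tr M')\Big\}.
\end{equation}
As $\sigma=\frac1{n-1}$, the expression in braces equals $\cA(H'_\circ,M'_\circ)$, where $H'_\circ$ and
$M'_\circ$ denote the trace-free parts of $H'$ and $M'$.

By Lemma \ref{lem_mat} below, $P$ is positive definite, and so is $Q$ if $n\le16$. If $n\ge17$, then $Q$
is positive semidefinite and its kernel is spanned by $(0,3,-4,3,6,8)$. In this case we replace $\kappa$
by $\kappa-\kappa'$ with a small $\kappa'>0$. This preserves (\ref{young}), does not affect $P$ or
(\ref{p0}), and adds $\kappa'(d-\theta h)g$ to $Q$. Since $(d-\theta h)g=32$ at the above vector, $Q$
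becomes positive definite if $\kappa'$ is small enough.

In either case the right-hand side of (\ref{split}) dominates a positive multiple of
\[
 a^2+b^2+h^2+d^2+m^2+g^2+\sum_{j=2}^n\big(H_{1j}^2+M_{1j}^2+z_j^2\big)+|H'_\circ|^2+|M'_\circ|^2 .
\]
The first six summands control $(\tr H')^2$ and $(\tr M')^2$, and (\ref{p1}) follows.
\end{proof}

\section{Consequences: A priori estimates}\label{s6}
Combining the two preceding sections gives the main estimate.

\begin{lem}\label{lem_main}
Let $1\le\chi<\chi_n$. Then there is $\eps_1\in(0,\eps_0]$ such that for each $T>0$ one can find $C(T)>0$
with
\begin{equation}\label{key}
 \int_0^T\!\!\io\Big\{\ue|\na\ln\ve|^2+\re\frac{\ue^2}{\ve}\Big\}\le C(T)
 \qquad\mbox{for all }\eps\in(0,\eps_1).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem_ex} it suffices to estimate the integral over $(\tau,T)$ for $T>\tau$. We take the
parameters from Lemma \ref{lem_point}, use the notation of Section \ref{s4}, and let $t\in[\tau,T]$. The
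constants $c_i$ below do not depend on $\eps$ or $t$.

By Young's inequality and (\ref{young}), $2(\chi-r\theta-\mu)m\le r|\eta|^2+\kappa g$. Hence the braces in
the second line of (\ref{id}) are bounded above by $B$. We multiply this bound by the nonnegative factor
$\rho\frac uv$ and then express $\frac uv$ by (\ref{hd}), noting that $\frac{\bar u}v$ is bounded thanks
to (\ref{vlow}). As to the first line of (\ref{id}), it follows from (\ref{div2}) that
\[
 -2d(d+rm)-rh|\eta|^2-\gamma h(2h-rg)=-\cD_0+\Div\big((2-w)X_6-rX_7\big).
\]
Since $\cD_0-\rho(d-\theta h)B=(1-\rho)\cD_0+\rho\cD_1$, the divergence theorem and (\ref{Xbound}) lead to
\begin{equation}\label{m1}
 \cF'\le-\io v^{1+s}\big\{(1-\rho)\cD_0+\rho\cD_1\big\}+c_1\int_{\pO}E
 +c_1\io v^{1+s}\big(\sqrt\Gamma+|\eta|^2\big),
\end{equation}
where $E:=v^{1+s}(g+|\eta|^2)$ and $c_1=c_1(T)$.

According to (\ref{div1}), (\ref{p0}) and (\ref{p1}), there are linear combinations $Y_0$ and $Y_1$ of
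$X_1,\dots,X_5$, with constant coefficients, such that $\cD_j+\Div Y_j\ge\delta\Gamma$ for $j\in\{0,1\}$.
Using $0\le\rho\le1$, an integration by parts and (\ref{Xbound}), we infer that
\begin{equation}\label{m2}
 -\io v^{1+s}\big\{(1-\rho)\cD_0+\rho\cD_1\big\}
 \le-\delta\io v^{1+s}\Gamma+\io v^{1+s}\na\rho\cdot(Y_0-Y_1)+c_2\int_{\pO}E .
\end{equation}
Here we use the particular form of (\ref{rho}). It entails
$|\na\rho|\le2\eps\|\zeta'\|_{L^\infty(\R)}\frac{|H||\beta|}{1+g}$, so that by (\ref{Xbound}),
\begin{equation}\label{m3}
 |\na\rho\cdot(Y_0-Y_1)|\le c_3\eps\,\Gamma
\end{equation}
with $c_3>0$ independent of $T$. We let $\eps_1:=\min\{\eps_0,\frac\delta{4c_3}\}$.

Next, (\ref{grad}) shows that $|\na E|\le c_4v^{1+s}(g+|\eta|^2)^{1/2}\sqrt\Gamma$. The trace embedding
$W^{1,1}(\Omega)\hookrightarrow L^1(\pO)$ and Young's inequality therefore give
\begin{equation}\label{m4}
 (c_1+c_2)\int_{\pO}E+c_1\io v^{1+s}\big(\sqrt\Gamma+|\eta|^2\big)
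 \le\frac\delta4\io v^{1+s}\Gamma+c_5\cF+c_5\io v^{1+s}.
\end{equation}
Moreover, the Poincar\'e inequality for $v^{\frac{1+s}2}$, together with (\ref{masseps}) and
$\frac{1+s}2<1$, yields
\begin{equation}\label{m5}
 \io v^{1+s}\le c_6(\cF+1).
\end{equation}
From (\ref{m1})--(\ref{m5}) we conclude that for $\eps\in(0,\eps_1)$,
\[
 \cF'+\frac\delta2\io v^{1+s}\Gamma\le c_7(\cF+1)\qquad\mbox{on }[\tau,T].
\]
By Lemma \ref{lem_ex}, $\cF(\tau)$ does not depend on $\eps$. Gronwall's lemma and (\ref{m5}) hence bound
$\int_\tau^T\io v^{1+s}(\Gamma+1)$ uniformly in $\eps$. This proves (\ref{key}), for by (\ref{hd}) and
(\ref{vlow}),
\[
 ug+\frac{u^2}v\le2v\Big(\frac{u^2}{v^2}+g^2\Big)\le c_8v^{1+s}(\Gamma+1).\qedhere
\]
\end{proof}

For $\chi<1$ the same bound results from a functional which has been used in the planar case in
\cite{biler} and \cite{lankeit}.

\begin{lem}\label{lem_small}
If $0<\chi<1$, then (\ref{key}) holds with $\eps_1:=\eps_0$.
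\end{lem}
\begin{proof}
We omit the index $\eps$ and write $\beta=\na\ln v$. From (\ref{0eps}),
\begin{align}
 \frac d{dt}\io u\ln u&=-\io\frac{|\na u|^2}u+\chi\io\rho\,\na u\cdot\beta,\label{ent}\\
 \frac d{dt}\io u\ln v&=-2\io\na u\cdot\beta+\io(1+\chi\rho)u|\beta|^2+\io\rho\frac{u^2}v-\io u .\nonumber
\end{align}
Since $(1+\chi\rho)\na u\cdot\beta\le\frac{|\na u|^2}u+\frac14(1+\chi\rho)^2u|\beta|^2$, we obtain
\[
 \frac d{dt}\io u\ln\frac u{\sqrt v}+\frac{1-\chi^2}4\io u|\beta|^2+\frac12\io\rho\frac{u^2}v
 \le\frac12\io u_0 .
\]
As $u\ln\frac u{\sqrt v}\ge-\sqrt v$, the claim follows from (\ref{masseps}) by integration in time.
\end{proof}

From here on $\chi\in(0,\chi_n)$ is arbitrary again, and $\ell:=\frac{n+2}{n+1}$.

\begin{lem}\label{lem_ent}
For each $T>0$ there is $C(T)>0$ such that for all $\eps\in(0,\eps_1)$,
\begin{equation}\label{e1}
 \sup_{t\in(0,T)}\io\ue\ln\ue+\int_0^T\!\!\io\Big\{\frac{|\na\ue|^2}{\ue}+\ue^{\frac{n+2}n}
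 +|\na\ue|^\ell+|\ue\na\ln\ve|^\ell\Big\}\le C(T).
\end{equation}
\end{lem}
\begin{proof}
Identity (\ref{ent}) is valid for every $\chi$ and implies
\[
 \frac d{dt}\io\ue\ln\ue+\frac12\io\frac{|\na\ue|^2}{\ue}\le\frac{\chi^2}2\io\ue|\na\ln\ve|^2,
\]
so that (\ref{key}) controls the first two terms in (\ref{e1}). In particular $\sqrt{\ue}$ is bounded in
$L^\infty((0,T);L^2(\Omega))\cap L^2((0,T);W^{1,2}(\Omega))$, and thus in
$L^{\frac{2(n+2)}n}(\Omega\times(0,T))$ by the Gagliardo-Nirenberg inequality. Both $\na\ue$ and
$\ue\na\ln\ve$ are products of $\sqrt{\ue}$ with a function bounded in $L^2(\Omega\times(0,T))$, and
H\"older's inequality gives the remaining two estimates.
\end{proof}

\section{Passing to the limit. Proof of Theorem \ref{main}}\label{s7}
Since the fluxes are now bounded in a reflexive space, standard compactness arguments apply.

\begin{lem}\label{lem_lim}
There are a sequence $\eps_j\searrow0$ and a global weak solution $(u,v)$ of (\ref{0}) such that
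(\ref{mass}) and (\ref{reg}) hold, and such that as $\eps=\eps_j\searrow0$,
\begin{equation}\label{conv}
 \ue\to u,\quad\ve\to v,\quad\na\ve\to\na v,\quad\re\to1
 \qquad\mbox{in }L^\ell_{loc}(\bom\times[0,\infty))\mbox{ and a.e.}
\end{equation}
\end{lem}
\begin{proof}
Let $T>\tau$. By Lemma \ref{lem_ent} and (\ref{0eps}), $(\ue)$ is bounded in
$L^\ell((0,T);W^{1,\ell}(\Omega))$ and $(u_{\eps t})$ is bounded in
$L^\ell((0,T);(W^{1,n+2}(\Omega))^\star)$. By maximal Sobolev regularity for the heat equation
(\cite{LSU}), $(\ve)$ is bounded in $L^\ell((\tau,T);W^{2,\ell}(\Omega))$ and $(v_{\eps t})$ is bounded
in $L^\ell(\Omega\times(\tau,T))$, whereas on $(0,\tau)$ nothing depends on $\eps$. The Aubin-Lions lemma
(\cite{simon}) and a diagonal argument give the first three statements in (\ref{conv}), together with
$\na\ue\rightharpoonup\na u$ in $L^\ell_{loc}(\bom\times[0,\infty))$.

By (\ref{vlow}), $v$ is positive and $\na\ln\ve$ has a finite limit a.e., whence $\re\to1$ a.e.~and, being
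bounded, also in $L^\ell_{loc}$. Thus $\re\ue\na\ln\ve\to\frac uv\na v$ a.e., and by (\ref{e1}) and
Vitali's theorem this convergence takes place in $L^1_{loc}(\bom\times[0,\infty))$. Likewise
$\re\ue\to u$ in this space. We may therefore pass to the limit in the weak formulation of (\ref{0eps})
and obtain (\ref{wu}) and (\ref{wv}).

Finally, (\ref{mass}) follows from (\ref{masseps}) and (\ref{conv}). Property (\ref{reg}) follows from
(\ref{key}) and (\ref{e1}) by Fatou's lemma and the weak convergence of $\na\sqrt{\ue}$ in
$L^2(\Omega\times(0,T))$.
\end{proof}

It remains to verify the requirements of Definition \ref{def_gen}, for which we adapt the arguments of
\cite[Section 8]{LW}.

\begin{lem}\label{lem_gen}
The pair $(u,v)$ from Lemma \ref{lem_lim} is a global generalized solution of (\ref{0}), with $p=\frac15$
and $q=\frac25$.
\end{lem}
\begin{proof}
Let $\alpha_\eps:=\na\ln\ue$, $\beta_\eps:=\na\ln\ve$ and $Z_\eps:=\ue^{1/5}\ve^{2/5}$, and let $T>\tau$.
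We have
\[
 \frac d{dt}\io\ln\ue\ge\frac12\io|\alpha_\eps|^2-\frac{\chi^2}2\io|\beta_\eps|^2,
\]
and $\ue(\cdot,\tau)$ is positive in $\bom$ and independent of $\eps$. By Lemma \ref{lem_basic}, the
inequality $|\ln\xi|\le2\xi-\ln\xi$ for $\xi>0$, and the Poincar\'e inequality, $(\ln\ue)$ is bounded in
$L^2((\tau,T);W^{1,2}(\Omega))$. So is $(\ln\ve)$, by Lemma \ref{lem_basic} and (\ref{vlow}). Hence $u>0$
a.e.~in $\Omega\times(\tau,\infty)$, and $\ln Z(\cdot,t)\in W^{1,2}(\Omega)$ for a.e.~$t>\tau$, so that
$\ln Z(\cdot,t)$ has an a.e.~finite trace. For $t\in(0,\tau]$ both $u$ and $v$ are continuous and positive
in $\bom$. This establishes the required positivity properties.

Testing (\ref{0eps}) by $\frac{Z_\eps}{5\ue}\varphi$ and $\frac{2Z_\eps}{5\ve}\varphi$ shows that for smooth
$\varphi$,
\begin{align}
 \io Z_{\eps t}\varphi&=\frac1{25}\io Z_\eps\Big\{\big|2\alpha_\eps-(1+\chi\re)\beta_\eps\big|^2
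 +(5-\chi^2\re^2)|\beta_\eps|^2\Big\}\varphi\nonumber\\
 &\quad-\frac15\io Z_\eps\big(\alpha_\eps+(2-\chi\re)\beta_\eps\big)\cdot\na\varphi
 +\frac25\io Z_\eps\Big(\re\frac{\ue}{\ve}-1\Big)\varphi .\label{Z}
\end{align}
With $\re$ replaced by $1$, the integrands on the right are those of (\ref{super}). By (\ref{masseps}),
$(Z_\eps)$ is bounded in $L^\infty((0,\infty);L^{5/3}(\Omega))$, so that $\sqrt{Z_\eps}\to\sqrt Z$ in
$L^2(\Omega\times(0,T))$. Since $\chi^2<5$, the choice $\varphi\equiv1$ in (\ref{Z}) bounds
$Z_\eps(|\alpha_\eps|^2+|\beta_\eps|^2+\re\frac{\ue}{\ve})$ in $L^1(\Omega\times(0,T))$.

We have $\sqrt{Z_\eps}\,\alpha_\eps=10\,\ve^{1/5}\na\ue^{1/10}$. In view of (\ref{vlow}) and (\ref{conv}),
$\na\ue^{1/10}$ converges weakly to $\na u^{1/10}$ and $\ve^{1/5}$ converges strongly to $v^{1/5}$ in
$L^2(\Omega\times(0,T))$. Using also that $\beta_\eps$ and $\re$ converge a.e., we conclude that in this
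space
\[
 \sqrt{Z_\eps}\,\alpha_\eps\rightharpoonup\sqrt Z\,\alpha,\qquad
 \sqrt{Z_\eps}\,\beta_\eps\rightharpoonup\sqrt Z\,\beta,\qquad
 \re\sqrt{Z_\eps}\,\beta_\eps\rightharpoonup\sqrt Z\,\beta .
\]
Along with Fatou's lemma this gives the integrability demanded in Definition \ref{def_gen}.

Now we take a nonnegative $\varphi\in C_0^\infty(\bom\times[0,\infty))$, integrate (\ref{Z}) in time and let
$\eps=\eps_j\searrow0$. To the first square we apply weak lower semicontinuity, and to the nonnegative
terms containing $(5-\chi^2\re^2)|\beta_\eps|^2$ and $\re\frac{\ue}{\ve}$ we apply Fatou's lemma. All other
terms converge, and (\ref{super}) results.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All assertions are contained in Lemma \ref{lem_lim} and Lemma \ref{lem_gen}.
\end{proof}

\section{Appendix: Positivity of two quadratic forms}
We supply the finite computation used in the proof of Lemma \ref{lem_point}.

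\begin{lem}\label{lem_mat}
Let $P$ and $Q$ be given by (\ref{P}) and (\ref{Q}), with the parameters from (\ref{table}). Then $P$ is
positive definite for all $\sigma\in[0,\frac1{16}]\cup[\frac1{15},\frac13]$, and $Q$ is positive definite
for all $\sigma\in[\frac1{15},\frac13]$. For $\sigma\in[0,\frac1{16}]$ the form $Q$ is positive
semidefinite, with kernel spanned by $(0,3,-4,3,6,8)$.
\end{lem}
\begin{proof}
On each of the two intervals the parameters $s,\theta,w,\pi_1,\pi_4$ are constant. With these fixed, $P$
and $Q$ depend affinely on $(\sigma,\gamma,\mu,\kappa,\pi_2,\pi_3,\pi_5)$, and hence on $\sigma$. By
convexity, definiteness needs to be checked at the endpoints only.

In the variables $(a,b,h,d,m,g)$, the matrix of $Q$ at $\sigma=\frac13$ is
\[
 \frac1{1600}\left(\begin{array}{rrrrrr}
 896&-128&-224&-32&-520&200\\
 -128&2688&32&672&60&-608\\
 -224&32&208&192&264&-95\\
 -32&672&192&3456&-636&-714\\
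 -520&60&264&-636&678&-26\\
 200&-608&-95&-714&-26&281
 \end{array}\right),
\]
and at $\sigma=\frac1{15}$ it is
\[
 \frac1{8000}\left(\begin{array}{rrrrrr}
 3584&-512&-224&-32&-1504&544\\
 -512&10752&32&672&-1716&-1112\\
 -224&32&1264&1952&704&-219\\
 -32&672&1952&14592&-556&-2162\\
 -1504&-1716&704&-556&1878&-134\\
 544&-1112&-219&-2162&-134&619
 \end{array}\right).
\]
For $\sigma\in[0,\frac1{16}]$ it equals $S_0+\sigma S_1$, where
\begin{align*}
 S_0&=\frac1{640}\left(\begin{array}{rrrrrr}
 196&128&0&0&-132&51\\
 128&448&0&0&-208&-12\\
 0&0&224&368&4&-29\\
 0&0&368&1152&-112&-164\\
 -132&-208&4&-112&160&2\\
 51&-12&-29&-164&2&50
 \end{array}\right),\\[2mm]
 S_1&=\frac1{320}\left(\begin{array}{rrrrrr}
 98&64&-98&64&212&-256\\
 64&224&-64&224&112&-284\\
 -98&-64&-1174&-912&-140&-116\\
 64&224&-912&224&-848&12\\
 212&112&-140&-848&56&164\\
 -256&-284&-116&12&164&-79
 \end{array}\right).
\end{align*}
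Both $S_0$ and $S_1$ annihilate $(0,3,-4,3,6,8)^T$. The last entry of this vector is nonzero, so on
$[0,\frac1{16}]$ the claim for $Q$ amounts to positive definiteness of the leading $5\times5$ block.

The pivots of Gaussian elimination, that is, the quotients of consecutive leading principal minors, are
rational numbers with the following values, rounded to four decimals.
\[
 \begin{array}{c|cccccc|ccc}
 \sigma & \multicolumn{6}{c|}{Q} & \multicolumn{3}{c}{P}\\\hline
 1/3 & 0.5600&1.6686&0.0950&1.9158&0.0264&0.0073 & 0.8400&2.5029&0.0317\\
 1/15 & 0.4480&1.3349&0.1563&1.4385&0.0537&0.0014 & 0.8400&2.5029&0.1098\\
 1/16 & 0.3254&0.6050&0.1196&0.5191&0.0127& & 0.6125&1.1388&0.1623\\
 0 & 0.3063&0.5694&0.3500&0.8554&0.0073& & 0.6125&1.1388&0.1487
 \end{array}
\]
All of them are positive, and Sylvester's criterion completes the proof.
\end{proof}

\end{document}
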